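\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Exact Onset of Global Spatiotemporal Regularity\\ under Nonlinear Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study logistic maps coupled through $g(x)=x^q$. Kumar found, by simulation
and linear analysis, that this coupling stabilizes the spatiotemporal fixed
point of a chaotic ring. We determine the threshold exactly and prove that,
from the threshold on, the fixed point attracts every initial state in the open
unit cube. This holds for every integer $q\ge2$ on all rings of at least four
sites and all bipartite networks, and for $q\ge10$ on all undirected networks.
The threshold of the even ring also suffices on directed, switching and delayed
networks. It decreases strictly with $q$ and converges at the rate $q(2/3)^q$
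to a value that no coupling function can improve.
\end{abstract}

\section{Introduction}

A lattice of chaotic maps can settle into a state that is constant in space and
time. Sinha \cite{sinha} obtained such a spatiotemporal fixed point by rewiring
the links at random. Kumar \cite{kumar} obtained it on a regular ring of
logistic maps by using the coupling function $x^q$. His simulations showed a
stable range that grows with $q$. He confirmed the onset near $0.61$ for $q=2$
by linear analysis, and fitted the onset for general $q$ by
$0.977\,q^{-1.1415}+0.251$.

The linear theory of such fixed points on general graphs is given in
\cite{afs}, and a linear analysis of power-law coupling for replicator maps in
\cite{scc}. Sufficient conditions for global synchronization under other
couplings appear in \cite{jost,jalan,earn}. For many single maps, including the
logistic map, local stability implies global stability \cite{fisher,cull}. To
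our knowledge no global result was known for the lattice of \cite{kumar}. Our
central result is that its fixed point is globally attracting throughout its
stable range.

\textit{Model:} We consider $N$ sites evolving by
\begin{equation}\label{model}
x^i_{n+1}=(1-\epsilon)f(x^i_n)+\epsilon\sum_{j=1}^N W_{ij}\,g(x^j_n),
\qquad f(x)=rx(1-x),\quad g(x)=x^q .
\end{equation}
Here $3<r\le4$, $0<\epsilon\le1$, $q\ge2$ is an integer, and $W$ is stochastic
(nonnegative, with row sums $1$). The case treated in \cite{kumar} is the
nearest-neighbour ring with $r=4$.

The network is \emph{undirected} if $W_{ii}=0$ and $\pi_iW_{ij}=\pi_jW_{ji}$
for some positive weights $\pi_i$, such as the degrees of a graph. Then $W$ is
self-adjoint for $\langle u,v\rangle=\sum_i\pi_iu^iv^i$, and we write its
smallest eigenvalue as $-\ell$, with $0<\ell\le1$. Bipartite networks,
including even rings, have $\ell=1$. Odd rings have $\ell=\cos(\pi/N)$. So every
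ring with $N\ge4$ has $\ell>4/5$.

Below we state the results, prove them, and discuss their scope. No simulations
are used. The tabulated decimals are rounded values of explicit rational
expressions.

\section*{Results}

Put $a=r(1-\epsilon)$. If $a>1$, let $p$ be the unique root in $(0,1)$ of
\begin{equation}\label{fixed}
a(1-p)+\epsilon p^{q-1}=1 .
\end{equation}
If $a\le1$, let $p=0$. The spatiotemporal fixed point is
$\mathbf p=(p,\dots,p)$.

\begin{theorem}\label{linear}
For $0\le\ell\le1$ the equation
\begin{equation}\label{threshold}
r-\frac{r-3}{\epsilon}=(2+\ell q)\,p^{q-1}
\end{equation}
has a unique solution $\epsilon_c(q,\ell)$ in $(1-3/r,\,1-1/r)$. On an
undirected network, $\mathbf p$ is linearly stable for $\epsilon>\epsilon_c$,
$\epsilon\ne1-1/r$. For $\epsilon<\epsilon_c$ it is unstable and attracts only
a set of measure zero. The threshold increases with $\ell$, decreases strictly
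with $q$, and satisfies
\begin{equation}\label{asymptotic}
\epsilon_c(q,\ell)=1-\frac3r+\frac{r-3}{r^2}\,(2+\ell q)
\Big(\frac23\Big)^{q-1}\Big[1+O\big(q^2(3/4)^q\big)\Big].
\end{equation}
\end{theorem}

For $r=4$ and an even ring this gives
\[
\epsilon_c(2,1)=\frac{9-\sqrt{17}}8=0.6096\ldots,\qquad
\epsilon_c(q,1)-\frac14\sim\frac{q+2}{16}\Big(\frac23\Big)^{q-1}.
\]
The first value agrees with \cite{kumar}. The second shows that the power law
fitted there does not describe large $q$.

\begin{theorem}\label{robust}
If $\epsilon\ge\epsilon_c(q,1)$, every orbit with initial values in $(0,1)$
converges to $\mathbf p$, for every $N$ and every stochastic $W$. This remains
true if the sum in \eqref{model} is replaced by
$\sum_jW_{ij}(n)\,g(x^j_{n-d_{ij}(n)})$, with arbitrary stochastic matrices
$W(n)$ and delays $d_{ij}(n)\ge0$ such that $n-d_{ij}(n)\to\infty$.
\end{theorem}

By Theorem \ref{linear}, this bound is sharp on every bipartite network. When
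$\ell<1$ the fixed point becomes stable at weaker coupling, and a different
argument is needed.

\begin{theorem}\label{main}
Let $\ell_0=4/5$ for $2\le q\le9$ and $\ell_0=0$ for $q\ge10$. On an undirected
network, every orbit starting in $(0,1)^N$ converges to $\mathbf p$ if
$\epsilon\ge\epsilon_c(q,\max\{\ell,\ell_0\})$. Hence, if $q\ge10$ or
$\ell\ge4/5$,
\[
\mathbf p\text{ attracts all of }(0,1)^N
\quad\Longleftrightarrow\quad \epsilon\ge\epsilon_c(q,\ell).
\]
In particular this equivalence holds for every $q\ge2$ on every ring with
$N\ge4$.
\end{theorem}

\section*{Analysis}

Define
\[
F(x)=ax(1-x),\qquad G(x)=x-\epsilon x^q,\qquad \phi(x)=a(1-x)+\epsilon x^{q-1},
\]
so that $F-G=x(\phi-1)$. The function $\phi$ is convex, with $\phi(0)=a$ and
$\phi(1)=\epsilon$. Hence $p$ is well defined, and
\begin{equation}\label{sign}
F>G\ \text{ on }(0,p),\qquad F(p)=G(p),\qquad F<G\ \text{ on }(p,1).
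\end{equation}
Since $\phi(1-1/r)<1$, we have $p<1-1/r\le3/4$.

When $p>0$, convexity also gives $\phi'(p)<0$. In this case we set
\[
b=\epsilon p^{q-1},\qquad k=qb,\qquad \mu=a(2p-1),\qquad c=ap .
\]
By \eqref{fixed}, $c=1+\mu-b$ and $a=2+\mu-2b$. Write $x=p(1+v)$ and
$Y(v)=b[(1+v)^q-1]$. Then
\begin{equation}\label{scaled}
F(x)-F(p)=p(-\mu v-cv^2),\qquad G(x)-G(p)=p\,(v-Y(v)).
\end{equation}
A prime on a state variable will denote its next value, and functions of
vectors act site by site. Equation \eqref{model} becomes
\begin{equation}\label{vmodel}
v'=-\mu v-cv^2+WY(v).
\end{equation}

\subsubsection*{Linear stability of the spatiotemporal fixed point}

\begin{proof}[Proof of Theorem \ref{linear}]
For $a<1$ the Jacobian at $\mathbf p=0$ is $aI$, which is stable. Let $a>1$.
The eigenvalues are $-\mu+k\lambda$, where $\lambda$ runs over the spectrum of
$W$. The largest is $k-\mu=1+p\phi'(p)<1$. So stability is decided by the sign
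of
\begin{equation}\label{margin}
\mu+\ell k-1=\epsilon\Big[(2+\ell q)p^{q-1}-r+\frac{r-3}{\epsilon}\Big].
\end{equation}
On $(0,1-1/r)$, $\phi$ decreases with $\epsilon$ and with $q$, and therefore so
does $p$. Thus the bracket decreases strictly with $\epsilon$. It is positive
at $\epsilon=1-3/r$. It is negative near $\epsilon=1-1/r$, because
$p\le(a-1)/(a-\epsilon)\to0$ there. This gives $\epsilon_c$ and the stability
criterion.

The bracket increases with $\ell$. Replacing $q$ by $q+1$ multiplies
$X=(2+\ell q)p^{q-1}$ by at most $\frac54\cdot\frac34<1$. This proves both
monotonicity statements. At the threshold,
$\epsilon_c-(1-3/r)=\epsilon_cX/r$ and $b\le X=O(q(3/4)^q)$. Hence
$p=1-(1-b)/a=\frac23+O(q(3/4)^q)$, and \eqref{asymptotic} follows.

If $\epsilon<\epsilon_c$, orbits that stay near $\mathbf p$ lie in its local
stable or centre-stable manifold, a null set. The map is polynomial, with
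Jacobian determinant $a^N\ne0$ at the origin, so preimages of null sets are
null. Hence the basin of $\mathbf p$ is null.
\end{proof}

\subsubsection*{Bounds on the coupling term}

Define polynomials $A_q,B_q$ by
\[
(1+v)^q=1+qv+A_q(v)v^2,\qquad A_q(v)=\tbinom q2+B_q(v)v .
\]
Then $A_2=1$, $B_2=0$, and
\begin{equation}\label{rec}
A_{q+1}=(1+v)A_q+q,\qquad B_{q+1}=(1+v)B_q+\tbinom q2 .
\end{equation}
So both are nonnegative and nondecreasing for $v\ge-1$. Put $R=bA_q$ and
$T=bB_q$, so that $Y(v)=kv+R(v)v^2$ and $R(v)=R(0)+T(v)v$. Finally let
\[
\begin{array}{c|ccccccc}
q&2&3&4&5&6&7&\ge8\\ \hline
b_q&0.36&0.181&0.1&0.06&0.037&0.024&0.016\,(0.672)^{q-8}
\end{array}
\]

\begin{lemma}\label{bounds}
If $p>0$ and $\mu\le1$, then $b\le b_q$, $k\le0.72$, $R(\frac14)\le0.8$ and
$T(\frac14)\le1.4$.
\end{lemma}

\begin{proof}
Equation \eqref{fixed} and $r\le4$ give
\begin{equation}\label{basic}
1-b\le4(1-\epsilon)(1-p).
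\end{equation}
For $q=2$, multiplying by $p$ gives $b\le p(3-4p)/(4-5p)\le9/25$. The last
step is equivalent to $(10p-6)^2\ge0$. For $3\le q\le8$ put $j=q-1$. Then
\[
b^2(1-b)^j\le\epsilon^2(1-\epsilon)^j\,[4p^2(1-p)]^j
\le\frac{4j^j}{(j+2)^{j+2}}\Big(\frac{16}{27}\Big)^j=:E_q .
\]
The left side increases with $b$ on $[0,2/(q+1)]$. This interval contains
$b_q$, and it contains $b$ because $b<(3/4)^q$. So $b\le b_q$ follows from the
first two rows below.
\[
\begin{array}{l|cccccc}
q&3&4&5&6&7&8\\ \hline
10^3E_q\le&21.95&7.20&2.71&1.11&0.482&0.219\\
10^3b_q^2(1-b_q)^{q-1}\ge&21.97&7.29&2.81&1.13&0.497&0.228\\
b_qA_q(\frac14)\le&0.59&0.71&0.77&0.78&0.78&0.76\\
b_qB_q(\frac14)\le&0.19&0.43&0.68&0.90&1.09&1.24
\end{array}
\]
For $q>8$, the number $\epsilon p^7\ge b$ also satisfies \eqref{basic} in place
of $b$, so it is at most $b_8$. Moreover $\mu\le1$ gives $a\le3$, whence
$p\le(2+b_8)/3=0.672$. Thus $b\le b_q$ for all $q$, and $k\le qb_q\le0.72$.

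For $q\ge8$ we have $qb_q\le0.128$. By \eqref{rec}, the bound
$b_qA_q(\frac14)\le0.8$ passes from $q$ to $q+1$, since $0.672(1+0.128)<0.8$.
For $q=9,10$, $b_qB_q(\frac14)$ is below $1.35$ and $1.39$. For $q\ge10$ we
have $\binom q2b_q<0.33$, and the bound $1.4$ persists since
$0.672(1.75+0.33)<1.4$.
\end{proof}

\subsubsection*{Global stability on arbitrary networks}

For an orbit as in Theorem \ref{robust}, let $m=\liminf_n\min_ix^i_n$ and
$M=\limsup_n\max_ix^i_n$. Comparing these limits is a standard device for
difference equations \cite{kl,ack}. The task is to carry the comparison all the
way to the linear threshold, for every $q$.

\begin{lemma}\label{trap}
Suppose $G(\bar x)\ge a/4$ for some $\bar x\in(0,1)$. Then $M\le\bar x$, $G$ is
strictly increasing on $[0,M]$, and $G(M)\le\max_{[m,M]}F$. If $m<p$, then also
$M>p$ and $G(m)\ge F(M)$.
\end{lemma}

\begin{proof}
The function $G$ is strictly concave and $G(1)\ge a/4=\max F$. So
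$a/4+\epsilon u^q\le u$ for every $u\in[\bar x,1)$. If $u$ also exceeds the
finitely many initial values, the orbit stays in $[0,u]$. Thus $M<1$. Taking
upper and lower limits in the evolution equation gives
\[
G(M)\le\max_{[m,M]}F,\qquad G(m)\ge\min\{F(m),F(M)\}.
\]
In particular $G(M)\le a/4\le G(1)$. By concavity $G$ is strictly increasing on
$[0,M]$, and so $M\le\bar x$.

Let $m<p$, so that $a>1$. For small $\eta>0$ we have $F\ge\eta$ on $[\eta,u]$.
Since $x^i_{n+1}\ge F(x^i_n)$, it follows that $m>0$. By \eqref{sign},
$F(m)>G(m)$, so $G(m)\ge F(M)$. If $M\le p$, then $G(M)\le F(M)\le G(m)$. This
forces $m=M$ and contradicts $F(m)>G(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
If $p\le\frac12$, Lemma \ref{trap} applies with $\bar x=\frac12$. It gives
$G(M)\le F(M)$, so $M\le p$, and then $m\ge p$.

Let $p>\frac12$. By \eqref{margin}, $0<\mu\le1-k$. So $c\ge2\mu$, and
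$v_0=\mu/(2c)\le\frac14$. The point $x=\frac12$ corresponds to $v=-v_0$. Also
$c>1-b_q>R(\frac14)$, by Lemma \ref{bounds} and, for $q=2$, by $R=b$. Therefore
\begin{equation}\label{above}
v-Y(v)>\mu v-cv^2\qquad(0<v\le v_0).
\end{equation}
At $v=v_0$ this says that Lemma \ref{trap} applies with $\bar x=p(1+v_0)<1$. If
$m\ge p$, then $G(M)\le F(p)=G(p)$, so $m=M=p$.

Suppose $m<p$. Write $\max\{m,\frac12\}=p(1-s)$ and $M=p(1+t)$, where
$0<s\le v_0$ and $t>0$. Lemma \ref{trap} gives $G(M)\le F(p(1-s))$ and
$G(p(1-s))\ge F(M)$. By \eqref{scaled}, these read
\begin{align}
(1-k)t-R(t)t^2&\le\mu s-cs^2,\label{up}\\
(1-k)s+R(-s)s^2&\le\mu t+ct^2.\label{down}
\end{align}
Since $G$ increases on $[0,M]$, \eqref{above} and \eqref{up} imply $t<s$. Then
\eqref{down} gives $1-k<\mu+cs\le\frac32\mu$, so
\begin{equation}\label{clow}
c>1+\tfrac23(1-qb_q)-b_q .
\end{equation}
Now replace $\mu$ by its upper bound $1-k$ in \eqref{up} and \eqref{down}. The
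first gives $(c-R(t))s^2\le s-t$. Their sum gives
$(c+R(-s))s^2\le(c+R(t))t^2$, and hence
\[
(c+R(t))(s^2-t^2)\le(R(t)-R(-s))s^2\le(s+t)\,T(\tfrac14)\,s^2 .
\]
Combining the two, we obtain
\[
c^2\le R(\tfrac14)^2+T(\tfrac14).
\]
For $q=2,3,4,5$ and $q\ge6$, the right side is at most $0.13$, $0.83$, $1.07$,
$1.32$ and $2.04$. By \eqref{clow}, the left side exceeds $0.68$, $1.26$,
$1.69$, $1.97$ and $2.19$. This contradiction proves the theorem.
\end{proof}

\subsubsection*{Global stability down to the spectral threshold}

We now prove Theorem \ref{main}. We trap the orbit in a box and construct a
Lyapunov function there. The idea of summing a sitewise inequality against a
quadratic constraint on the coupling comes from dissipativity theory
\cite{willems}. At the threshold the linearization has an eigenvalue $-1$, so
the decrease must come from the nonlinear terms.

By Theorem \ref{robust} we may assume $\epsilon<\epsilon_c(q,1)$, so that $p>0$
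and $\mu+k>1$. We will use only that the spectrum of $W$ lies in $[-\ell,1]$.
We may therefore increase $\ell$ until
\begin{equation}\label{critical}
\mu=1-\ell k,\qquad c=2-b-\ell k,\qquad \ell_0\le\ell<1 .
\end{equation}
Lemma \ref{bounds} applies, and $\mu>0$.

\medskip\noindent\textbf{A trapping box.}
Take $(\bar s,\bar t)=(0.35,0.21)$ for $q=2$, $(0.225,0.16)$ for $q=3$, and
$(0.205,0.15)$ for $q\ge4$. We claim that
\begin{equation}\label{box}
\Sigma_1:=\frac{\mu^2}{4c}+Y(\bar t)<\bar t,\qquad
\Sigma_2:=\mu\bar t+c\bar t^{\,2}-Y(-\bar s)<\bar s .
\end{equation}
Regard both as functions of $(\ell,b)$ through \eqref{critical}. They decrease
with $\ell$ and are convex in $b$, so it suffices to take $\ell=\ell_0$ and
$b\in\{0,b_q\}$. At $b=0$ they equal $\frac18$ and $\bar t+2\bar t^{\,2}$,
which satisfy \eqref{box}. At $b=b_q$ we have
\[
\begin{array}{c|ccccccccc}
q&2&3&4&5&6&7&8&9&10\\ \hline
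\Sigma_1\le&.2094&.1593&.1481&.1457&.1433&.1416&.1400&.1384&.1475\\
\Sigma_2\le&.3439&.2227&.1977&.1932&.1912&.1905&.1905&.1908&.2014
\end{array}
\]
For $q\ge10$, $\Sigma_1=1/(8-4b_q)+b_q(1.15^q-1)$ decreases with $q$, and
$\Sigma_2<0.195+b_q<0.205$. This proves \eqref{box}.

The first inequality says that $G(p(1+\bar t))>a/4$. Lemma \ref{trap} gives
$M=p(1+t)$ with $t<\bar t$. If $m=p(1-s)<p$, it also gives $t>0$ and
\[
s+Y(-s)\le\mu t+ct^2<\bar s+Y(-\bar s).
\]
The function $s+Y(-s)$ is increasing because $k<1$, so $s<\bar s$. Thus after
finitely many steps every $v^i$ stays in $[-\bar s,\bar t]$.

\medskip\noindent\textbf{Quadratic coupling.}
For $q=2$, \eqref{vmodel} reads $v'=(a-2\Gamma)v-\Gamma v^2$ with
$\Gamma=c-bW$. The spectrum of $\Gamma$ lies in
$[c-b,c+\ell b]=[a-1,\frac{a+1}2]$. Put $S=v'+v$ and $D=v'-v$. Solving for
$v^2$ gives $v^2=-PS-QD$, where the self-adjoint operators $P,Q$ satisfy
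\[
P=1-\tfrac{a-1}2\Gamma^{-1}\ge\tfrac12,\qquad
Q=\tfrac{a+1}2\Gamma^{-1}-1\ge0 .
\]
Let $L(v)=\langle v,(P+2Q)v\rangle+\langle\mathbf 1,v^3\rangle$. The quadratic
part changes by $\langle S,(P+2Q)D\rangle$ in one step, and
$v'^3-v^3=S^2(v'-2v)+v^2(2S+D)$. The mixed terms cancel, leaving
\[
L(v')-L(v)=\langle S^2,v'-2v\rangle-2\langle S,PS\rangle-\langle D,QD\rangle
\le-0.09\,\langle S,S\rangle,
\]
because $v'-2v\le\bar t+2\bar s=0.91$. Hence $S_n\to0$. Since
$S_{n+1}=(a-2\Gamma)S_n-\Gamma(v_n^2+v_{n+1}^2)$, it follows that $v_n\to0$.

\medskip\noindent\textbf{A Lyapunov function for $q\ge3$.}
Set
\[
\alpha=c+\ell R(0)=2-b+\ell b\,\frac{q(q-3)}2,\qquad
K=\frac2{(1+\ell)k}\ge K_q:=\frac1{qb_q},
\]
and at each site
\[
w=\alpha v,\qquad \beta=\frac{\ell\,T(v)}{\alpha^2},\qquad
\gamma=\frac{2A_q(v)}{q\alpha},\qquad \rho=1+\beta w .
\]
By \eqref{vmodel} and \eqref{critical},
\[
e:=\alpha(W+\ell)Y=w'+w+\rho w^2,\qquad
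\alpha(W-1)Y=e-(2w+\gamma w^2)/K .
\]
Since $(W+\ell)(W-1)\le0$, we have $\langle e,Ke-2w-\gamma w^2\rangle\le0$.
Let $U(w)=w^2+w^3$, $L=\sum_i\pi_iU(w^i)$, and
\[
\Delta(w,w')=Ke^2-e(2w+\gamma w^2)+U(w)-U(w').
\]
Then
\[
L_{n+1}-L_n\le-\sum_i\pi_i\Delta(w^i_n,w^i_{n+1}).
\]
We show that, for scalars $v,v'\in[-\bar s,\bar t]$, $\Delta$ is nonnegative,
and positive when $w\ne0$. Since $L$ is bounded, the sum above then tends to
zero, and compactness gives $w_n\to0$.

Put $S=w+w'$ and $\theta=1+w'-2w$. Expanding $U(S-w)$, the terms in $Sw$ and
$w^3$ cancel, and
\[
\Delta=Ke^2-\gamma ew^2-\theta S^2-3Sw^2-2\beta w^4 .
\]
At $w=0$ this equals $(K-1-w')w'^2$. It is nonnegative, as $K>1.84$ and
$w'<0.35$ in all cases below. For $w\ne0$ put $\xi=S/w^2$ and $\zeta=\xi+\rho$.
Then
\begin{equation}\label{key}
\Delta/w^4=K\zeta^2-\gamma\zeta-\theta\xi^2-3\xi-2\beta .
\end{equation}
To prove positivity we may lower $K$ and raise $\theta$ in this expression.

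\medskip\noindent\textbf{Cubic coupling.}
For $q=3$ we have $\alpha=2-b\in[1.819,2]$, so $w,w'\in[-0.45,0.32]$. Moreover
$2\beta\le0.11$, $\gamma=(2/\alpha)(1+v/3)$ with $1\le2/\alpha\le1.1$, and
$\rho=1+(\ell b/\alpha)v$ with $\ell b/\alpha\le0.1$. Lowering $K$ to $1.84$
gives
\[
\Delta/w^4\ge(1.84-\theta)\xi^2-C_1\xi+C_0,
\]
where $C_1=\gamma+3-3.68\rho$ and $C_0=\rho(1.84\rho-\gamma)-2\beta$.

If $w>0$, then $\theta\le1.32$, $0<C_1<0.48$ and $C_0>0.57$. The discriminant
is negative, so $\Delta>0$.

Let $w=-z<0$. The bounds $0.925\le\gamma\le1.1(1-|v|/3)$ and
$1-|v|/10\le\rho\le1$ give $0<C_1<0.43$ and $C_0>0.61$.

Suppose first that $\xi\ge0$. From $w'=z+\xi z^2\le0.32$ and
\[
z^2-8(z-0.16)(0.32-z)=(3z-0.64)^2\ge0
\]
we get $(z-0.16)\xi\le\frac18$. Since $1.84-\theta\ge0.52-2z$,
\[
\Delta/w^4\ge0.2\,\xi^2-0.68\,\xi+0.61>0 .
\]
Suppose next that $\xi<0$. Then $\theta=1+3z-|\xi|z^2$, and the
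arithmetic--geometric mean inequality gives
$z^2|\xi|^3+0.61\ge1.6\,z^{4/3}\xi^2$. Hence
\[
\Delta/w^4\ge(0.84-3z+1.6\,z^{4/3})\,\xi^2>0,
\]
because $3z-1.6z^{4/3}$ increases on $[0,0.45]$ and stays below $0.8$.

\medskip\noindent\textbf{Higher powers.}
For $q\ge4$ we have
$2-b_q\le\alpha\le\alpha_q:=2-b_q+b_qq(q-3)/2$. The function
$y/(2-b_q+yq(q-3)/2)^2$ increases on $[0,b_q]$. Taking $y=\ell b$ gives
$\beta\le b_qB_q(v)/\alpha_q^2$. So $\beta\le\beta_q^\pm$ and
$\gamma\le\gamma_q^\pm$ for $\pm v>0$, where
\[
\beta_q^+=\frac{b_qB_q(0.15)}{\alpha_q^2},\quad
\beta_q^-=\frac{b_q\binom q3}{\alpha_q^2},\quad
\gamma_q^+=\frac{2A_q(0.15)}{q(2-b_q)},\quad
\gamma_q^-=\frac{q-1}{2-b_q}.
\]
The recurrences \eqref{rec} give
\[
\begin{array}{l|ccccccccc}
q&4&5&6&7&8&9&10&11&12\\ \hline
K_q\ge&2.50&3.33&4.50&5.95&7.81&10.3&13.8&18.7&25.5\\
\alpha_q\le&2.10&2.24&2.30&2.32&2.31&2.28&2.25&2.21&2.18\\
\beta_q^+\le&0.10&0.13&0.16&0.19&0.21&0.22&0.23&0.23&0.22\\
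\beta_q^-\le&0.10&0.12&0.15&0.16&0.17&0.18&0.18&0.17&0.16\\
\gamma_q^+\le&1.75&2.40&3.12&3.93&4.82&5.80&6.90&8.12&9.47\\
\gamma_q^-\le&1.58&2.07&2.55&3.04&3.53&4.03&4.52&5.02&5.51
\end{array}
\]
We claim that for all $q\ge4$ we have $K_q\ge2.5$, $\alpha_q\le2.32$,
$\beta_q^+\le0.26$, $\beta_q^-\le0.18$, and
\begin{equation}\label{disc}
(\gamma_q^++0.3)^2<4.52\,(K_q-1.35),\qquad
(\gamma_q^--1.2)^2<1.36\,(K_q-2.3).
\end{equation}
The table gives this for $q\le12$. For $q\ge12$, $\alpha_q$ decreases and
exceeds $2$. For $0\le v\le0.15$, \eqref{rec} and $B_q\ge\binom q3$ give
$B_{q+1}/B_q\le1.45<1/0.672$. So $b_qB_q(0.15)\le1.03$ and $b_qB_q(0)\le0.72$,
as at $q=12$, and the bounds on $\beta_q^\pm$ follow.

Next, $A_q(0.15)/q^2$ increases with $q$ term by term, so
$q^2/A_q(0.15)\le1.28$ for $q\ge12$. By \eqref{rec},
$\gamma_{q+1}^+/\gamma_q^+\le(1.15q+1.28)/(q+1)\le1.16$. The quantity
$\gamma_q^--1.2$ also grows by a factor at most $1.16$. Thus the left sides of
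\eqref{disc} grow by a factor at most $1.16^2<1.35$ at each step. The right
sides grow by at least $K_{q+1}/K_q>1.37$. This proves the claim.

Substituting $\xi=\zeta-\rho$ in \eqref{key} gives, for any
$\bar\theta\ge\theta$,
\[
\Delta/w^4\ge(K_q-\bar\theta)\zeta^2-C_1\zeta+C_0,
\]
where now $C_1=\gamma+3-2\bar\theta\rho$ and
$C_0=3\rho-\bar\theta\rho^2-2\beta$. We have $w,w'\in[-0.476,0.348]$.

If $w>0$, take $\bar\theta=1.35$. Then $1\le\rho\le1.1$, so
$0<C_1\le\gamma_q^++0.3$ and $C_0\ge1.65-0.52=1.13$. The discriminant is
negative by \eqref{disc}.

If $w<0$, take $\bar\theta=2.3$. Then $0.914\le\rho\le1$, so
$C_0\ge0.7-0.36=0.34$ and $\gamma-1.6\le C_1\le\gamma_q^--1.2$. The ratio
$A_q(v)/q$ increases with $q$, by convexity of $q\mapsto(1+v)^q$. So
\[
\gamma\ge\frac{2A_4(-0.205)}{4\cdot2.32}>1.12,
\]
and $C_1>-0.48$. Since $0.48^2<1.36\,(2.5-2.3)$, \eqref{disc} again makes the
discriminant negative.

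Thus $\Delta>0$ whenever $w\ne0$. Together with Theorem \ref{linear}, this
proves Theorem \ref{main}.\qed

\section*{Generality of the Results}

\textbf{Other coupling functions.} The limit $1-3/r$ in \eqref{asymptotic} is
optimal. Let $g:[0,1]\to[0,1]$ be any $C^1$ function, let $W$ be stochastic
with zero diagonal, and let $\epsilon<1-3/r$, so that $a>3$. A spatiotemporal
fixed point $x$ satisfies $x\ge ax(1-x)$, so $x=0$ or $x\ge1-1/a$. The mean of
the eigenvalues of the Jacobian is its diagonal entry $a(1-2x)$, whose modulus
then exceeds $1$. So every such fixed point is linearly unstable. For $r=4$ no
coupling function has a stable range longer than $3/4$, and the powers $x^q$
approach this length with global attraction.

\medskip\noindent
\textbf{Other exponents and maps.} Local stability does not imply global
attraction in two nearby models. In both, take $\epsilon$ slightly above
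$1-1/r$, so that $a$ is slightly below $1$ and the origin is linearly stable.

For the logistic map with a real exponent $1<q<2$, at $a=1$ we have
$\phi(x)=1-x+\epsilon x^{q-1}>1$ for small $x>0$. The inequality persists at
some $x$ for $a$ slightly below $1$, while $\phi(1)<1$. So a positive fixed
point coexists with the stable origin.

For the tent map $f(x)=r\min\{x,1-x\}$ with $1<r\le2$, also considered in
\cite{kumar}, the homogeneous dynamics sends $\frac12$ to
$a/2+\epsilon2^{-q}>\frac12$ and sends $1$ to $\epsilon<1$. So there is a
second fixed point in $(\frac12,1)$, for every $q\ge2$.

\section*{Conclusions}

For logistic maps coupled through $x^q$, the onset of spatiotemporal regularity
is given by the scalar equation \eqref{threshold}. The stable range grows
strictly with $q$ and approaches its optimal length exponentially fast. On all
rings with $N\ge4$, all bipartite networks and, for $q\ge10$, all undirected
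networks, every orbit in the open cube converges to the fixed point throughout
this range, including the threshold itself. From the threshold of the even ring
on, convergence survives arbitrary rewiring and delays.

One case remains open. For $2\le q\le9$ and $\ell<4/5$, which includes the
three-site ring, we have not proved global attraction in the window
$\epsilon_c(q,\ell)\le\epsilon<\epsilon_c(q,4/5)$.

\end{document}
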